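# Enumeration of two-level orthogonal arrays of strength d with d + k constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufken and Tang enumerated the two-level orthogonal arrays of strength $d$ with $d+2$ constraints and left $d+3$ or more constraints open. We treat $d+k$ constraints for every fixed $k$. We determine the order of magnitude of the existence thresholds for the index. Above $1+\varepsilon$ times the threshold, we determine the logarithm of the number of isomorphism classes up to a constant factor, and construct all classes in time polynomial in the output. For $d+3$ constraints and even index these results need no such restriction. In that case we settle existence exactly, and list the arrays of least index $\equiv2\pmod4$ for every strength.

## 1. Introduction

Let $d\ge2$, $k\ge2$, $\lambda\ge1$, $m=d+k$ and $n=\lambda2^d$. An *array* means an $OA(n,m,2,d)$: an $n\times m$ matrix over $\{\pm1\}$ in which any $d$ columns contain each $d$-tuple exactly $\lambda$ times. Rows may repeat. Two arrays are *isomorphic* if they differ by row permutations, column permutations and sign changes of columns. Let $g=g_k(\lambda,d)$ be the number of isomorphism classes.

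### Previous results

Seiden and Zemach [15] classified the arrays with $d+1$ columns. Stufken and Tang [16] classified those with $d+2$ columns for all $d$ and $\lambda$, and posed the problem for $d+3$ or more. Kilpatrick and Bulutoglu [9] classified the case $k=2$, $d$ even, under a coarser equivalence. For $k=3$, Fujii, Namikawa and Yamamoto [8] treated the single index $\lambda=4$.

The other classifications I know of for $k\ge3$ concern small indices or individual parameter sets [3, 4, 10, 14]. The asymptotic counts in [5, 11] concern arrays without repeated rows whose strength is small compared with $m$.

For existence, write $\lambda=2^v\mu$ with $\mu$ odd. One can always attain $d+v+1$ columns [15]. For odd $\lambda$, one can attain $d+2$ columns exactly when $\lambda\ge d$ [2, 16]. For $\mu=1$, the Bierbrauer–Friedman bound [1] and linear constructions decide when $d+v+2$ columns are possible.

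### New results

Put $x^S=\prod_{i\in S}x_i$ and $\chi(x)=x_1\cdots x_m$. Consider integer unknowns $u_S$, for $S\subseteq[m]$ with $|S|<k$, and the polynomial $U=\sum_Su_Sx^S$. With $K=2^k(k-1)^23^{k-2}$, consider the conditions

$$\sum_{S\supseteq T}u_S\equiv-\lambda\pmod{2^{k-|T|}}\qquad(T\subseteq[m],\ |T|<k),\tag{A}$$

$$\lambda+\chi(x)U(x)\ge0\qquad(x\in\{\pm1\}^m),\tag{B}$$

$$|u_\emptyset|\le K\lambda,\qquad\sum_{S:\,\max S=i}u_S^2\le(K\lambda/i)^2\quad(1\le i\le m).\tag{C}$$

A solution of (A) and (B) gives the array containing each row $x$ exactly $(\lambda+\chi(x)U(x))/2^k$ times. This is the $J$-characteristic description used in [16]. The new point is that the product of balls (C) meets every isomorphism class and, above the existence threshold, is only polynomially larger than the set of classes.

Let $\lambda_0$ be the least nonnegative integer congruent to $\lambda$ modulo $2^{k-1}$ that is the index of an array with the given $d$ and $k$. Here the empty array has index $0$. The half fraction $\{\chi=1\}$ has index $2^{k-1}$ and can be appended to any array. Thus **an array of index $\lambda$ exists if and only if $\lambda\ge\lambda_0$.**

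Define

$$\Phi(\lambda,m)=\begin{cases}\lambda^{2-2/k},&\lambda\le m^{k/2},\\ m^{k-1}\bigl(1+\log(\lambda/m^{k/2})\bigr),&\lambda\ge m^{k/2}.\end{cases}$$

For a signed permutation $\sigma$ of the variables, let $\chi(\sigma)$ be the product of its signs. The positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $k$, and on $\varepsilon$ where it appears.

**Theorem 1 (enumeration).** Fix $k\ge3$ and $\varepsilon>0$.

(a) For all $d$ and $\lambda$, the isomorphism classes correspond bijectively to the orbits of solutions of (A) and (B) under $U\mapsto\chi(\sigma)\,U\circ\sigma$. Every orbit contains a solution of (C), and (C) has at most $\exp O(\Phi(\lambda,m))$ solutions. Exactly one array from each class can be constructed in total time $n^{O(1)}\exp O(\Phi(\lambda,m))$.

(b) If $\lambda\ge(1+\varepsilon)\lambda_0$, then
$$\log(2g)\asymp\Phi(\lambda,m).$$
The construction then takes time polynomial in $ng$.

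(c) Let $D=\sum_{a<k}\binom ma$. If $\lambda\ge Cm^{k/2}$, then $\log g=D\log(\lambda/m^{k/2})+O(D)$.

**Theorem 2 (existence).** Let $\lambda=2^v\mu$ with $\mu$ odd, and put $j=k-v$. If $j\le1$, then $\lambda_0=0$ by definition. Otherwise the following hold.

(a) If $j=2$, an array exists if and only if $m\le(k-1)(\mu+2)$.

(b) For every $j\ge2$, we have $\lambda_0\asymp d^{j/2}$.

(c) If $k=3$ and $\lambda$ is odd, then, as $d\to\infty$,
$$\sqrt{8/(27\pi)}-o(1)\le\lambda_0/d^{3/2}\le\tfrac12+o(1).$$

By (a), the Seiden–Zemach value $d+v+1$ is the maximum number of columns **exactly when** $d\ge(v+1)(\mu+1)$. This contains the known cases $v=0$ and $\mu=1$.

For $k=3$ we can say more. Call a term $\pm x_ix_j$ of a polynomial *free* if neither variable occurs in another term. For $e\ge0$, an *$e$-core* is a multilinear integer polynomial $W$ of degree at most two in $w\ge0$ variables, with $w\equiv e\pmod2$, such that:

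1. every partial derivative of $W$ is odd on $\{\pm1\}^w$;
2. its values on $\{\pm1\}^w$ lie in $\{-b,-b+2,\dots,b\}$, where $b=(w+e)/2$;
3. it has no free term.

Two cores are *equivalent* if $W'=\pm W\circ\sigma$ for a signed permutation $\sigma$.

**Theorem 3 ($d+3$ constraints).** Let $k=3$. In (a)–(c), assume $\lambda\equiv2\pmod4$ and put $e=\lambda-d+1$.

(a) An array exists if and only if $e\ge0$.

(b) Let $e\ge0$. Every $e$-core has at most $7e$ variables. If $m>7e$ or $e\le3$, the isomorphism classes correspond bijectively to the equivalence classes of $e$-cores. The core $W$ gives the array with
$$U/2=W\pm x_{w+1}x_{w+2}+x_{w+3}x_{w+4}+\dots+x_{m-1}x_m,$$
where (A) determines the sign. In particular, $g$ then depends only on $e$.

(c) For every $d$, the least possible index $\equiv2\pmod4$ has $0\le e\le3$, and its arrays are as follows.

| $d\bmod4$ | $\lambda$ | $g$ | cores |
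|---|---|---|---|
| 3 | $d-1$ | 1 | $0$ |
| 2 | $d$ | 1 | $x_1$ |
| 1 | $d+1$ | 3 | $1$; $\ x_1+x_2$; $\ x_1(x_2+x_3+x_4)$ |
| 0 | $d+2$ | 4 | $1+x_1$; $\ x_1+x_2+x_3$; $\ x_1(1+x_2+x_3)$; $\ x_1(x_2+x_3+x_4)+x_5$ |

(d) For every $d$ and every even $\lambda\ge\lambda_0$,
$$\log(2g)\asymp\Phi(1+\lambda-\lambda_0,m),$$
and all classes can be constructed in time polynomial in $ng$.

For $d=4$, the table agrees with the four classes of $OA(96,7,2,4)$ found by computer in [3].

The conditions in [16] can be checked in time polynomial in $d$ and $\log\lambda$. Stufken and Tang doubted that comparable theorems exist for $d+3$ columns. The next result confirms this in a precise sense.

**Proposition 4.** Let $k=3$. Unless $\mathrm{NP}=\mathrm{coNP}$, there is no condition on $(d,\lambda,U)$, checkable in time polynomial in $d$ and $\log\lambda$, whose solutions all give arrays and represent every isomorphism class.

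This is consistent with Theorem 1, because $n$ is exponential in $d$.

I do not obtain a closed formula for $g$ in general, or the exact threshold when $j\ge3$. For $\lambda<(1+\varepsilon)\lambda_0$, the enumeration in Theorem 1(a) is still complete, but the order of $\log(2g)$ is determined only in the cases covered by Theorem 3.

## 2. Arrays as polynomials

Expectations and norms refer to the uniform measure on the cube. Write $\partial_T=\prod_{i\in T}\partial/\partial x_i$. Let $N(x)$ be the multiplicity of the row $x$.

**Lemma 5.** The map $N\mapsto U=\chi(2^kN-\lambda)$ is a bijection from arrays, up to row order, to multilinear polynomials of degree less than $k$ satisfying
$$\lambda+\chi(x)U(x)\in2^k\mathbb Z_{\ge0}\quad\text{for all }x.\tag{1}$$
These polynomials are exactly the integer solutions of (A) and (B). Isomorphisms act by $U\mapsto\chi(\sigma)\,U\circ\sigma$.

*Proof.* Put $J_T=\sum_xN(x)x^T$. A nonnegative integer function $N$ defines an array exactly when $J_\emptyset=\lambda2^d$ and $J_T=0$ for $1\le|T|\le d$ [16, Lemma 2]. Fourier inversion gives $2^kN=2^{-d}\sum_TJ_Tx^T$, and multiplication by $\chi$ replaces each $T$ by its complement. So these equations say exactly that $\deg U<k$. This proves the first assertion.

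Let $N_T(x)$ count the rows agreeing with $x$ outside $T$. Averaging $x^TU(x)$ over the coordinates in $T$ gives
$$\partial_TU(x)=x^{[m]\setminus T}\bigl(2^{k-|T|}N_T(x)-\lambda\bigr).\tag{2}$$
At $x=(1,\dots,1)$, the left side is $\sum_{S\supseteq T}u_S$. Hence the $u_S$ are integers, by downward induction on $|S|$, and (A) holds. Condition (B) is immediate.

Conversely, expansion about $(1,\dots,1)$ gives
$$U+\lambda\chi=\sum_{T\subseteq[m]}\Bigl(\lambda+\sum_{S\supseteq T}u_S\Bigr)\prod_{i\in T}(x_i-1).$$
Under (A), each term is divisible by $2^k$ on the cube. With (B), this gives (1). The last assertion follows from $\chi\circ\sigma=\chi(\sigma)\chi$. ∎

We use two published inequalities for a function $f$ of degree at most $r$ on the cube:
$$\sum_i\|\partial_if\|_1\le r^2\|f\|_\infty,\qquad\|f\|_2\le3^r\|f\|_1.$$
The first is due to Filmus, Hatami, Keller and Lifshitz [7, Theorem 3.3]. The second follows from hypercontractivity [13, Theorem 9.22]. The two are also used together in [7].

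In an array we have $0\le N\le\lambda$, so $\|U\|_\infty\le2^k\lambda$. Since $\deg\partial_iU\le k-2$, every array satisfies
$$\sum_{i=1}^m\Bigl(\sum_{S\ni i}u_S^2\Bigr)^{1/2}=\sum_{i=1}^m\|\partial_iU\|_2\le K\lambda.\tag{3}$$

The next lemma follows the idea of the Nisan–Szegedy bound on relevant variables [12].

**Lemma 6.** If $m>K\lambda$, an array exists only if $2^{k-1}\mid\lambda$. Moreover, one list of polynomials represents the isomorphism classes for all $m>K\lambda$.

*Proof.* By (3), at most $K\lambda$ variables occur in $U$. Changing an absent variable changes $\chi$ but not $U$. Thus (1) becomes $\lambda\pm U\in2^k\mathbb Z_{\ge0}$, which forces $2^k\mid2\lambda$. Likewise, isomorphism becomes $U'=\pm U\circ\sigma$ with either sign allowed. Neither condition depends on the number of absent variables. ∎

To construct arrays, we combine randomized rounding with a union bound of Kahane–Salem–Zygmund type.

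**Lemma 7.** Let $w\le m$. Let $\mathcal F$ be a nonempty family of subsets of $[w]$ of size less than $k$, closed under taking subsets. Suppose $2^{k-|T|}\mid\lambda$ for every $T\subseteq[m]$ with $|T|<k$ and $T\notin\mathcal F$. Then, for each integer $B\ge0$, system (A) has at least $\frac12(2B+1)^{|\mathcal F|}$ solutions supported on $\mathcal F$ with
$$\|U\|_\infty\le2^k(B+1)\sqrt{2|\mathcal F|(w+2)}.\tag{4}$$
If the right side is at most $\lambda$, they all give arrays.

*Proof.* The congruences for $T\notin\mathcal F$ hold automatically. Choose the $u_T$ with $T\in\mathcal F$ in order of decreasing size. At each step, (A) prescribes $u_T$ modulo $2^{k-|T|}$.

Choose a random $\xi$ in this residue class with mean zero and $|\xi|\le2^{k-|T|}$. This is possible using its nearest members on either side of zero. Independently choose $\eta$ uniformly from $\{-B,\dots,B\}$, and put $u_T=\xi+2^{k-|T|}\eta$.

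For fixed $x$, the terms $u_Tx^T$ are martingale differences bounded by $2^k(B+1)$. By Azuma's inequality, $|U(x)|$ exceeds the bound in (4) with probability at most $2\exp(-w-2)$. Only $2^w$ points need to be considered, so (4) holds with probability greater than $1/2$. Each individual outcome has probability at most $(2B+1)^{-|\mathcal F|}$, which gives the count. Finally, $\|U\|_\infty\le\lambda$ implies (B). ∎

## 3. Proof of Theorem 2

**(a)** Here $\lambda=2^{k-2}\mu$. Put $P=(U+\lambda)/2^{k-1}$. Then $P=2N$ where $\chi=1$, and $P=\mu-2N$ where $\chi=-1$. By Lemma 5, an array exists exactly when there is an integer-valued $P$ of degree at most $k-1$ such that
$$(-1)^P=\chi,\quad\text{all even values of }P\text{ are}\ge0,\quad\text{all odd values are}\le\mu.\tag{5}$$

Suppose $m\le(k-1)(\mu+2)$. Partition the variables into $\mu+2$ possibly empty blocks of size at most $k-1$. Let $z_l$ be the product of the variables in block $l$, and set
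$$P=-1+\frac{1+z_1}2+\sum_{l=2}^{\mu+2}\frac{1-z_l}2.$$
Then $(-1)^P=\chi$ and $-1\le P\le\mu+1$. Since $\mu$ is odd, (5) holds.

Now suppose that $m>(k-1)(\mu+2)$ and that $P$ satisfies (5). Let
$$F(t)=(t-\mu/2)\prod_{a=0}^{\mu}(t-a).$$
Its degree $\mu+2$ is odd. If $P(x)>\mu$, then $\chi(x)=1$ and $F(P(x))>0$. If $P(x)<0$, then $\chi(x)=-1$ and $F(P(x))<0$. Otherwise $F(P(x))=0$.

Thus $\chi F(P)\ge0$ everywhere. But $\deg F(P)<m$, so $\mathbb E[\chi F(P)]=0$. Hence $P$ takes values only in $\{0,\dots,\mu\}$. Interpolation now expresses $\chi=(-1)^P$ as a polynomial of degree at most $\mu$ in $P$. This gives $m\le(k-1)\mu$, a contradiction.

**(b)** Since $v\le k-2$, every integer congruent to $\lambda$ modulo $2^{k-1}$ has $2$-adic valuation $v$.

For the upper bound, apply Lemma 7 with $w=m$, $B=0$ and $\mathcal F=\{S:|S|<j\}$. Its divisibility hypothesis holds because $2^{k-j}\mid\lambda$. The bound (4) is $O(m^{j/2})$, independently of $\lambda$. So every index of valuation $v$ above this bound occurs, and $\lambda_0=O(m^{j/2})$.

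For the lower bound, take any array whose index $\lambda$ has valuation $v$. If $|T|=j-1$, then (2) gives $\partial_TU=\pm(2^{v+1}N_T-\lambda)\ne0$. So every such $T$ lies in a set $S$ with $u_S\ne0$. (A covering argument of this kind is used for the 12-cube in [10].)

Each $i$ belongs to $\binom{m-1}{j-2}$ such sets $T$, and each $S$ has fewer than $2^k$ subsets. Therefore (3) gives
$$K\lambda\ge m\left(2^{-k}\binom{m-1}{j-2}\right)^{1/2}\ge cm^{j/2}.$$

**(c)** By (A), every quadratic coefficient $u_{ij}$ is odd.

For the upper bound, take a prime $p\equiv1\pmod4$ with $m\le p=(1+o(1))m$. Let $u_{ij}$ be the Legendre symbol of $i-j$ modulo $p$. The symmetric $p\times p$ matrix of these symbols has operator norm $\sqrt p$, so the quadratic part of $U$ is bounded by $m\sqrt p/2$. Complete (A) with $|u_i|\le2$ and $|u_\emptyset|\le4$. Then (B) holds for every odd $\lambda\ge m\sqrt p/2+2m+4$.

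For the lower bound we use the classical discrepancy argument (compare [6]). Fix $x'\in\{\pm1\}^d$. Conditional on either value of $\chi$, the last three coordinates are pairwise independent with mean zero. Averaging (B) therefore gives $|U(x',0,0,0)|\le\lambda$.

Split $[d]=I\sqcup I'$ with $|I|=\lfloor d/3\rfloor$. Average $st\,U(sx_I,tx_{I'},0,0,0)$ over $s,t=\pm1$, and then optimize $x_{I'}$. This gives
$$\sum_{j\in I'}\Bigl|\sum_{i\in I}u_{ij}x_i\Bigr|\le\lambda.$$
The expectation of each absolute value is convex and even in each coefficient. Since $|u_{ij}|\ge1$, it is at least $\mathbb E|\sum_{i\in I}x_i|\sim\sqrt{2d/(3\pi)}$. Multiplying by $|I'|\sim2d/3$ finishes the proof. ∎

## 4. Proof of Theorem 1

**(a)** The bijection is Lemma 5. Order the columns so that $\|\partial_iU\|_2$ is nonincreasing. Then (3) gives $\|\partial_iU\|_2\le K\lambda/i$. Also $|u_\emptyset|\le\|U\|_\infty\le K\lambda$. So (C) holds.

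Let $L(q,\rho)$ count the points of $\mathbb Z^q$ of Euclidean norm at most $\rho$. For every $s>0$,
$$L(q,\rho)\le\exp(s\rho^2)\,\theta(s)^q,\qquad\theta(s)=\sum_{z\in\mathbb Z}\exp(-sz^2).$$
We have $\theta(s)\le3/\sqrt s$ for $s\le1$, and $\theta(s)\le1+4\exp(-s)$ for $s\ge1$. Taking $s=q/\rho^2$ or $s=1+\log(q/\rho^2)$, respectively, gives
$$\log L(q,\rho)\le\begin{cases}q\bigl(3+\log(\rho/\sqrt q)\bigr),&\rho^2\ge q,\\ \rho^2\bigl(3+\log(q/\rho^2)\bigr),&\rho^2\le q.\end{cases}\tag{6}$$

The $i$th ball in (C) has dimension $D_i=\sum_{a\le k-2}\binom{i-1}a$, and $ci^{k-2}\le D_i\le i^{k-2}$. Put $M=(K\lambda)^{2/k}$ and apply (6) with $q=i^{k-2}$. The logarithm of the number of solutions of (C) is at most
$$\log(2K\lambda+1)+\sum_{i\le\min(m,M)}i^{k-2}\Bigl(3+\frac k2\log\frac Mi\Bigr)+\sum_{M<i\le m}\frac{M^k}{i^2}\Bigl(3+k\log\frac iM\Bigr).$$
Use $\sum_{i\le t}\log(t/i)\le t$ for the first sum, and compare the second with an integral. The total is $O(M^{k-1})$ if $M\le m$, and $O(m^{k-1}(1+\log(M/m)))$ otherwise. Both bounds are $O(\Phi(\lambda,m))$.

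For the construction, Lemma 6 lets us assume $m\le K\lambda+1$ without changing $\Phi$. Since $k\ge3$, we then have $\Phi\ge cm^{4/3}$, so $2^mm!\le\exp O(\Phi)$. Proceed as follows.

1. List the solutions of (C), one coordinate at a time. There are no dead ends, since a partial solution extends by zeros.
2. Retain those satisfying (A) and (B).
3. Apply all $2^mm!$ signed permutations to each retained vector. Keep the vector only if it is the lexicographically first member of its orbit satisfying (C).

This takes time $\exp O(\Phi)$ and leaves one polynomial per class. Writing out each array takes time $n^{O(1)}$.

**(c)** If $\lambda\ge m^{k/2}$, the first case of (6) applies with $q=D_i$. It bounds the logarithm of the size of the $i$th ball by
$$D_i\bigl(\log(\lambda/m^{k/2})+O(1+\log(m/i))\bigr).$$
Sum over $i$ and include $u_\emptyset$. Since $D=1+\sum_iD_i\asymp m^{k-1}$, this gives the upper bound.

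For the lower bound, apply Lemma 7 to all subsets of $[m]$ of size less than $k$, with
$$B+1=\left\lfloor\frac{\lambda}{2^k\sqrt{2D(m+2)}}\right\rfloor.$$
This is at least $1$ when $C$ is large. We obtain at least $\frac12(c\lambda/m^{k/2})^D$ frequency functions $N$. Each class contains at most $2^mm!=\exp O(D)$ of them.

**(b)** The upper bound follows from (a). The lower bound follows from (c) if $\lambda\ge C_1m^{k/2}$, for a sufficiently large constant $C_1$.

Suppose instead that $\lambda<C_1m^{k/2}$, so that $\Phi\asymp\lambda^{2-2/k}$. Again we may assume $m\le K\lambda+1$. We may also assume that $\lambda$ is large, since $g\ge1$.

The number $\Delta=\lambda-\lambda_0$ is a multiple of $2^{k-1}$ and is at least $\varepsilon\lambda/(1+\varepsilon)$. Put $w=\lfloor\delta\lambda^{2/k}\rfloor$, and let $\mathcal F$ consist of the subsets of $[w]$ of size less than $k$. For a small enough constant $\delta>0$, we have $w\le m$, and the bound (4) with $B=1$ is at most $\Delta$.

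Lemma 7 now gives at least $\frac123^{|\mathcal F|}$ frequency functions of index $\Delta$. Append one fixed array of index $\lambda_0$ to each. The resulting frequency functions are distinct, so
$$\log g\ge|\mathcal F|\log3-\log(2^{m+1}m!)\ge c\lambda^{2-2/k}-O(\lambda\log\lambda).$$
Since $2-2/k>1$, this proves the lower bound. The running time follows from (a). ∎

## 5. Proof of Theorem 3

Part (a) is Theorem 2(a) with $k=3$. We first prove two facts about cores.

**Lemma 8.** Every $e$-core has $w\le7e$.

*Proof.* Join $i$ and $j$ when $x_ix_j$ occurs in $W$. Choose a maximal family of disjoint triples, each inducing a connected graph. Let $t$ be their number and $X$ their union. The remaining vertices induce $q$ isolated vertices and $p$ disjoint edges, so $w=3t+q+2p$.

Write $z$ for the variables in $X$. Then
$$W=W_X(z)+\sum_{\text{isolated }y}h_y(z)y+\sum_{\text{edges }yy'}\bigl(ayy'+h(z)y+h'(z)y'\bigr).$$
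Here $h_y,h,h'$ are affine functions, $a$ is a nonzero integer, and $a,h,h'$ depend on the edge.

Each $h_y$ is a partial derivative of $W$, so it is odd and $|h_y|\ge1$. For an edge, put $s=\operatorname{sign}a$. Taking $y'=sy$ and the better sign of $y$ makes its contribution $|a|+|h+sh'|$. Taking $y'=-sy$ can make it $-|a|-|h-sh'|$. Since $\max W-\min W\le w+e$, for all $z,\tilde z$ we obtain
$$w+e\ge W_X(z)-W_X(\tilde z)+2q+\sum_{\text{edges}}\bigl(2|a|+|(h+sh')(z)|+|(h-sh')(\tilde z)|\bigr).\tag{7}$$

The quadratic form on each triple has maximum minus minimum at least $4$. To see this, take a vertex adjacent to the other two, choose their signs so that its coefficient has absolute value at least $2$, and flip it.

Set every triple at a maximum of its quadratic form, and multiply the triples by independent random signs. Linear terms and terms between different triples average to zero. Doing the same with minima shows that $\max W_X-\min W_X\ge4t$. Hence (7) gives $w+e\ge4t+2q+2p$, so $t\le e$.

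Next put $\tilde z=z$ in (7) and average. Each edge contributes
$$2|a|+2\,\mathbb E\max(|h|,|h'|).$$
This is at least $4$ if $|a|\ge2$. If $|a|=1$, then $h$ and $h'$ are even-valued. They do not both vanish identically, because the term is not free. A nonzero affine function is nonzero on at least half the cube, so the contribution is again at least $4$.

Thus $w+e\ge2q+4p=2w-6t$, and $w\le e+6t\le7e$. ∎

**Lemma 9.** For $e=0,1,2,3$, the cores are, up to equivalence, those in the successive rows of the table.

*Proof.* Put $a=\lceil w/2\rceil$, so that $b=a+\lfloor e/2\rfloor$. Let $P=(W+b)/2$, which takes values in $\{0,\dots,b\}$. Flipping any variable changes the parity of $P$, so $(-1)^P=\pm x_1\cdots x_w$.

For $s<a$ we have $\deg P^s<w$, and hence $\mathbb E[(-1)^PP^s]=0$. Thus the polynomial $\mathbb E z^P$ vanishes to order at least $a$ at $z=-1$. Its degree is at most $b\le a+1$, so
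$$\mathbb E z^P=\Bigl(\frac{1+z}2\Bigr)^a(\alpha+\beta z),\qquad\alpha+\beta=1.$$
The coefficients of $z^0$ and $z^{a+1}$ show that $\alpha,\beta\ge0$, and that $\beta=0$ if $e\le1$. Consequently
$$\operatorname{Var}W=a+4\alpha\beta,\qquad\mathbb EW=a+2\beta-b.$$

The variance is the sum of the squares of the nonconstant coefficients, so it is an integer. There are two cases:

- The variance is $a$. The constant term is then $0$ for $e\le1$, and $\pm1$ for $e=2,3$.
- The variance is $a+1$. Then $e\in\{2,3\}$ and the constant term is $0$.

View $W$ as a weighted graph on $\{0,1,\dots,w\}$, with linear terms as edges to $0$. Exactly $2a$ vertices have odd weighted degree: $1,\dots,w$, and also $0$ when $w$ is odd. Hence at least $a$ edges have odd weight. A weight of absolute value at least $2$ would make the variance exceed $a+1$, so all weights are $\pm1$.

If there are $a$ edges, they form a perfect matching of the odd-degree vertices. If there are $a+1$, the degree sum is $2a+2$. The graph then consists of a matching together with either a disjoint $K_{1,3}$ or, for even $w$, a disjoint two-edge path centred at $0$.

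A matching edge avoiding $0$ would be a free term, so there is none. Signs on a forest can be removed by changing signs of variables. This leaves exactly the listed polynomials.

Each is a core by inspection. Within a row, they are distinguished by their numbers of variables and their degrees. ∎

**Proof of (b) and (c).** Put $\mu=\lambda/2$ and $V=U/2$. Then $\mu+2=(m+e)/2$, and (1) reads
$$\mu+\chi V\in4\mathbb Z_{\ge0}.\tag{8}$$
By (A), $V$ has integer coefficients. By (8) and (2), both $V$ and all its first partial derivatives are odd-valued.

*Step 1: $|V|\le\mu+2$.* Put $m'=2\lceil m/2\rceil$. We first check that
$$4\mu\le3(m'-4).\tag{9}$$
This says $2e\le m-4$ for even $m$, and $2e\le m-1$ for odd $m$. It holds when $e=0$ or $m>7e$. For $e=1,2,3$, the congruence $m+e\equiv2\pmod4$ gives $m\ge5,8,7$, respectively, with $m\equiv e\pmod2$. So (9) holds in these cases too.

Suppose that $V$ has maximum $V(x)=\mu+h$ with $h>2$. By (8), $\chi(x)=1$ and $h\equiv2\pmod4$, so $h\ge6$. Let $x^{(i)}$ be $x$ with coordinate $i$ flipped. Since $\deg V\le2$,
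$$\sum_{i=1}^m\bigl(V(x)-V(x^{(i)})\bigr)+\bigl(V(x)-V(-x)\bigr)=4\bigl(V(x)-\mathbb EV\bigr).$$
We have $V\le\mu$ wherever $\chi=-1$. Thus each of the first $m$ differences is at least $h$. The last is nonnegative, and is at least $h$ when $m$ is odd.

Also $\mathbb E[\chi V]=0$, so $\mathbb EV$ is the mean of $V$ on $\{\chi=1\}$. This mean exceeds $-\mu$, since $V\ge-\mu$ there and the inequality is strict at $x$. Therefore $m'h<4(2\mu+h)$. With $h\ge6$, this contradicts (9).

Applying the same argument to the isomorphic array given by $-V(-x_1,x_2,\dots,x_m)$ bounds the minimum.

*Step 2: every array gives a core.* Separate the free terms:
$$V=W+\sum_{l=1}^ps_lz_l,\qquad s_l=\pm1,\tag{10}$$
where the $z_l$ are products of disjoint pairs of variables absent from $W$. Put $w=m-2p$. Then
$$\|W\|_\infty=\|V\|_\infty-p\le\mu+2-p=(w+e)/2,$$
and the values of $W$ have the parity of $\mu+2-p$. So $W$ is an $e$-core.

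*Step 3: every core gives an array.* Under our hypotheses, every $e$-core has $w<m$, by Lemmas 8 and 9 and the lower bounds on $m$ in Step 1. Define $V$ by (10), with $p=(m-w)/2\ge1$. Then $V$ is odd-valued and $|V|\le\mu+2$.

Flipping a variable changes $V$ by $2$ modulo $4$, and hence negates it modulo $4$. So $\chi V$ is constant modulo $4$. Evaluating at $(1,\dots,1)$ shows that exactly one value of $\prod_ls_l$ makes $\mu+\chi V\equiv0\pmod4$. For that value, $\mu+\chi V\ge-2$ implies (8).

*Step 4: the equivalences agree.* Isomorphisms preserve free terms, so isomorphic arrays have equivalent cores.

Conversely, suppose that $V$ and $V'$ have cores with $W'=\eta\,W\circ\sigma$, where $\eta=\pm1$. Since $p\ge1$, we can extend $\sigma$ to all the variables so that it matches the free pairs and $\chi(\sigma)=\eta$. The resulting isomorphic copy of $V$ has core $W'$.

By Step 3, this copy and $V'$ differ in an even number of the signs $s_l$. Flipping one variable in each of those pairs is an isomorphism between them.

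This proves (b). Lemma 9 then gives (c).

**Proof of (d).** If $4\mid\lambda$, then $\lambda_0=0$ and Theorem 1(b) applies. Otherwise $\Delta=\lambda-\lambda_0=4\lfloor e/4\rfloor$. Part (c) covers $e\le3$, so assume $e\ge4$.

If $m>7e+4$, subtract the same multiple of $4$ from $d$ and $\lambda$ to obtain parameters with $7e<m^*\le7e+4$. Part (b) identifies the classes explicitly before and after this change. If $m\le7e+4$, keep the parameters unchanged.

In either case the new threshold satisfies $\lambda_0^*\le m^*\le8e\le16\Delta$, and $\lambda^*=\lambda_0^*+\Delta$. Theorem 1(b) applies with $\varepsilon=1/16$. It gives the running time and
$$\log(2g)\asymp\Phi(\lambda^*,m^*)\asymp\Phi(1+\Delta,m^*)=\Phi(1+\Delta,m).$$
For the last equality, either $m^*=m$ or both sides equal $(1+\Delta)^{4/3}$. ∎

## 6. Proof of Proposition 4

Take a graph $G$ on $m-1\ge4$ vertices and an integer $L\ge1$. Put
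$$Q(x)=\sum_{ij\in E(G)}\frac{1-x_ix_j}2,\qquad\lambda=4L,\qquad U=8Q-4L.$$
The variable $x_m$ is absent from $U$. Hence (1) holds exactly when $0\le Q\le L$ everywhere, that is, when every cut of $G$ has at most $L$ edges. Deciding this is coNP-complete, since MAX-CUT is NP-complete.

Suppose a condition as in the proposition existed. Then $U$ would give an array exactly when $\chi(\sigma)\,U\circ\sigma$ satisfied the condition for some signed permutation $\sigma$. Such a $\sigma$ is a certificate checkable in polynomial time. A coNP-complete problem would therefore lie in NP. ∎

## References

1. J. Bierbrauer, Bounds on orthogonal arrays and resilient functions, *J. Combin. Des.* 3 (1995), 179–183.
2. J. R. Blum, J. A. Schatz and E. Seiden, On orthogonal arrays of odd index, *J. Combin. Theory* 9 (1970), 239–243.
3. D. A. Bulutoglu and F. Margot, Classification of orthogonal arrays by integer programming, *J. Statist. Plann. Inference* 138 (2008), 654–666.
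4. D. A. Bulutoglu and K. J. Ryan, Integer programming for classifying orthogonal arrays, *Australas. J. Combin.* 70 (2018), 362–385.
5. E. R. Canfield, Z. Gao, C. Greenhill, B. D. McKay and R. W. Robinson, Asymptotic enumeration of correlation-immune boolean functions, arXiv:0909.3321.
6. P. Erdős and J. Spencer, Imbalances in $k$-colorations, *Networks* 1 (1971/72), 379–385.
7. Y. Filmus, H. Hatami, N. Keller and N. Lifshitz, On the sum of the $L_1$ influences of bounded functions, *Israel J. Math.* 214 (2016), 167–192; arXiv:1404.3396.
8. Y. Fujii, T. Namikawa and S. Yamamoto, Classification of two-symbol orthogonal arrays of strength $t$, $t+3$ constraints and index 4, II, *SUT J. Math.* 25 (1989), 161–177.
9. K. N. Kilpatrick and D. A. Bulutoglu, Classification of 2-symbol orthogonal arrays of even-strength $t$ and $t+2$ columns up to OD-equivalence, *Australas. J. Combin.* 84 (2022), 388–397.
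10. D. S. Krotov and K. V. Vorob'ev, On unbalanced Boolean functions with best correlation immunity, *Electron. J. Combin.* 27(1) (2020), P1.45.
11. G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, arXiv:1302.4295.
12. N. Nisan and M. Szegedy, On the degree of Boolean functions as real polynomials, *Comput. Complexity* 4 (1994), 301–313.
13. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
14. E. D. Schoen, P. T. Eendebak and M. V. M. Nguyen, Complete enumeration of pure-level and mixed-level orthogonal arrays, *J. Combin. Des.* 18 (2010), 123–140.
15. E. Seiden and R. Zemach, On orthogonal arrays, *Ann. Math. Statist.* 37 (1966), 1355–1370.
16. J. Stufken and B. Tang, Complete enumeration of two-level orthogonal arrays of strength $d$ with $d+2$ constraints, *Ann. Statist.* 35 (2007), 793–814.
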